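\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{H\"ormander's Inequality in $L^p$ and Sharp Point Evaluations\\ in de Branges Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergman extended H\"ormander's lower bound for functions of exponential type to the de Branges spaces $\cH^\infty(E)$, and used it to estimate the norm of the embedding $\cH^p(E)\subset\cH^\infty(E)$. We strengthen his inequality and prove a sharp counterpart in $\cH^p(E)$, which holds for $p\ge3$ and fails for $2<p<3$. The same method shows that for all $p\ge 2$ and all real $\xi$,
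\[
 \left|\frac{f(\xi)}{E(\xi)}\right|^p\le \frac{\Gamma(p/2)}{2\sqrt\pi\,\Gamma((p-1)/2)}\,\varphi'(\xi)\,\norm{f/E}_p^p,
\]
where $\varphi$ is the phase function of $E$. This gives the best constant in Bergman's embedding theorem for every $p\geq2$, and we find the cases of equality. For $0<p<2$ no such pointwise bound exists. In that range we determine the embedding constant within a factor $\pi^2/8$, and to first order at both endpoints.
\end{abstract}

\section{Introduction}

For an entire function $f$ write $f^\#(z)=\overline{f(\bar z)}$, and call $f$ real if $f=f^\#$. Throughout, $E$ is an entire function without real zeros such that $|E^\#|<|E|$ in the upper half-plane $\C_+$. For $0<p\le\infty$ the de Branges space $\cH^p(E)$ consists of the entire $f$ for which $f/E$ and $f^\#/E$ lie in the Hardy space $H^p(\C_+)$. The choice $E(z)=e^{-i\sigma z}$ gives the Paley--Wiener space $PW^p_\sigma$.

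On the real line $E=|E|e^{-i\varphi/2}$, where the phase function $\varphi$ is real analytic and $\varphi'>0$. For $\alpha\in\R$ we write $e^{i\alpha}E=A_\alpha+iB_\alpha$ with $A_\alpha,B_\alpha$ real entire, and put
\[
 Z_\alpha=\{t: B_\alpha(t)=0\}=\{t\in\R:\varphi(t)\equiv2\alpha \bmod 2\pi\},\qquad m_t=\frac{2}{\varphi'(t)}.
\]
We call $\alpha$ \emph{exceptional} if $B_\alpha\in\cH^2(E)$. There is at most one such $\alpha$ modulo $\pi$, see \cite{dB}.

H\"ormander \cite{Hor} proved that a real $f\in PW_\sigma^\infty$ with $f(0)=\norm f_\infty$ satisfies $f(x)\ge f(0)\cos\sigma x$ for $|x|\le\pi/\sigma$. Bergman \cite[Theorem 1]{Ber} carried this over to de Branges spaces. In our notation, if $f\in\cH^\infty(E)$ is real, $r=f/|E|$ and $r(\xi)=\norm r_\infty$, then
\begin{equation}\label{eq:bergman}
 r(x)\ge r(\xi)\cos\theta(x)\quad\text{when } |\theta(x)|\le\pi,\qquad\text{where }\ \theta(x)=\frac{\varphi(x)-\varphi(\xi)}2 .
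\end{equation}
Our first result replaces the global maximum by a one-sided condition on a discrete set, and adds a nonnegative remainder to the conclusion.

\begin{theorem}\label{thm:pointwise}
Let $f\in\cH^\infty(E)$ be real, $\xi\in\R$ and $\alpha=\varphi(\xi)/2$, and define $r,\theta$ as above. Suppose that $f/A_\alpha\le r(\xi)$ on $Z_\alpha$. If $\alpha$ is exceptional, suppose also that $\lim_{y\to+\infty}(f/A_\alpha)(iy)\le r(\xi)$; this limit then exists and is real. Then, whenever $|\theta(x)|<\pi$,
\[
 r(x)\ge r(\xi)\cos\theta(x)+m_\xi r'(\xi)\sin\theta(x)
 +(x-\xi)\sin\theta(x)\sum_{t\in Z_\alpha\setminus\{\xi\}} m_t\,\frac{r(\xi)-f(t)/A_\alpha(t)}{(t-x)(t-\xi)} .
\]
The last term is nonnegative, and equality holds if $\alpha$ is not exceptional.
\end{theorem}

If $r(\xi)=\norm r_\infty$, then the hypotheses hold and $r'(\xi)=0$, so \eqref{eq:bergman} follows. The proof is short, and it suggests that the right object to study is the restriction of $f$ to the whole of $Z_\alpha$. For $f\in\cH^p(E)$ with $p<\infty$ we therefore consider the $\pi$-periodic function
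\[
 S_p(\alpha)=S_p(f;\alpha)=\sum_{t\in Z_\alpha}m_t\left|\frac{f(t)}{E(t)}\right|^p .
\]
A change of variable gives $\int_0^\pi S_p(\alpha)\,d\alpha=\norm{f/E}_p^p$. Our main result is an inequality of H\"ormander type for $S_p$, with exponent $p-2$ where \eqref{eq:bergman} would suggest $p$.

\begin{theorem}\label{thm:Lp}
Let $3\le p<\infty$ and $f\in\cH^p(E)$. For all real $\alpha$ and $\theta$,
\[
 S_p(\alpha+\theta)+S_p(\alpha-\theta)\ge 2S_p(\alpha)\,|\cos\theta|^{p-2}.
\]
If $S_p$ has a local maximum at $\alpha$, then for all real $\theta$,
\[
 S_p(\alpha+\theta)\ge S_p(\alpha)\,|\cos\theta|^{p-2}.
\]
The exponent $p-2$ cannot be lowered. For $2<p<3$ both statements fail, even in $PW^p_1$.
\end{theorem}

Theorem \ref{thm:Lp} and the sharp constants below come from one representation formula. Put
\[
 k_p=\int_0^\pi|\cos\theta|^{p-2}d\theta=\int_\R\frac{dx}{(1+x^2)^{p/2}}=\sqrt\pi\,\frac{\Gamma((p-1)/2)}{\Gamma(p/2)},\qquad p>1.
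\]

\begin{theorem}\label{thm:rep}
Let $1<p<\infty$ and $f\in\cH^p(E)$. There is a positive measure $\mu$ on $\R/\pi\mathbb Z$, of total mass $\norm{f/E}_p^p/k_p$, such that
\begin{equation}\label{eq:rep}
 S_p(\alpha)=\int|\cos(\alpha-\beta)|^{p-2}\,d\mu(\beta)
\end{equation}
for almost every $\alpha$. If $p>2$, then \eqref{eq:rep} holds for every $\alpha$.
\end{theorem}

For $p=2$ this is the classical sampling identity of de Branges \cite{dB} and Clark \cite{Cla}. H\"ormander and Bergman count the real zeros of $f-\lambda A_\beta$ for $\lambda=\norm{f/E}_\infty$. We use all real $\lambda$ and $\beta$, and build $\mu$ from the imaginary parts of the non-real zeros. This idea is borrowed from Hein\"avaara's tracial joint spectral measure of two Hermitian matrices \cite{Hei}, whose density is a sum of imaginary parts of eigenvalues and which extends Stahl's theorem \cite{Sta}. We do not use the results of those papers.

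\subsection{Applications}

\subsubsection{Norm of the Embedding Operator}

Suppose that $\varphi'$ is bounded. By a theorem of Dyakonov \cite{Dya}, in the form stated in \cite[Theorem 2]{Ber}, we have $\cH^p(E)\subset\cH^q(E)$ for $0<p<q\le\infty$, and $f/E$ tends to $0$ at $\pm\infty$ for $f\in\cH^p(E)$. Let $C(p,E)$ be the norm of the embedding of $\cH^p(E)$ into $\cH^\infty(E)$, and put
\[
 \Lambda_p=\sup_E\frac{2\pi\, C(p,E)^p}{\norm{\varphi'}_\infty}.
\]
Clearly $\Lambda_p\ge\mathscr C_p:=C(p,e^{-i\pi z})^p$. The constants $\mathscr C_p$ were studied by Brevig, Chirre, Ortega-Cerd\`a and Seip \cite{BCOS}, who showed that $2\mathscr C_p/p$ has a limit $c_0\in[1.139,1.149]$ as $p\to0$. H\"ormander and Bernhardsson \cite{HB} proved that $0.54092<\mathscr C_1<0.54093$. For recent work on the extremal functions see \cite{BOS}.

From \eqref{eq:bergman} Bergman deduced that $\Lambda_p\le\pi/k_{p+2}$ for all $p>0$ \cite[Theorems 3 and 6]{Ber}. Taking powers of $f$ gives the bound $\lceil p/2\rceil$, which is better for small $p$. For rational functions that argument appears in work of Baranov and Zarouf \cite{BZ} and of Chunaev and Danchenko \cite{CD}, and the latter paper contains sharp inequalities for $p=2$ and $p=4$. We obtain the exact value for all $p\ge2$.

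\begin{theorem}\label{thm:embedding}
For $2\le p<\infty$,
\begin{equation}\label{eq:Lambda}
 \Lambda_p=\frac{\pi}{k_p}=\sqrt\pi\,\frac{\Gamma(p/2)}{\Gamma((p-1)/2)},
\end{equation}
and the supremum is attained at $E(z)=1-iz$. For $0<p<2$ the following hold.
\begin{enumerate}
\item[(a)] $p/2\le\Lambda_p\le\min\{1,\pi^2p/16\}$.
\item[(b)] $\Lambda_p/\mathscr C_p\to1$ as $p\to0$. However, $\Lambda_1>0.5415>\mathscr C_1$.
\item[(c)] $\Lambda_p=1-\kappa(2-p)+o(2-p)$ as $p\to2^-$, where $\kappa=\log(2\sqrt3)-\pi/(2\sqrt3)=0.3355\ldots$
\end{enumerate}
\end{theorem}

The value \eqref{eq:Lambda} is $(p-1)/p$ times Bergman's bound. As $p\to0$ both earlier bounds tend to $1$, whereas $\Lambda_p\sim c_0p/2$.

We have not found the exact value of $\Lambda_p$ for $p<2$, but the theorem rules out the two natural guesses. By (b), the Paley--Wiener space is not extremal throughout this range. By (c), formula \eqref{eq:Lambda} does not extend to it, since the derivative of $\pi/k_p$ at $p=2$ is $\log2\neq\kappa$.

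\subsubsection{Point Evaluations}

Let $C(p,E,\xi)$ be the norm of the functional $f\mapsto f(\xi)/E(\xi)$ on $\cH^p(E)$. The upper bound in \eqref{eq:Lambda} is a consequence of a local estimate that does not require $\varphi'$ to be bounded.

\begin{theorem}\label{thm:eval}
\begin{enumerate}
\item[(a)] Let $2\le p<\infty$. Then $k_pS_p(\alpha)\le\norm{f/E}_p^p$ for all $f\in\cH^p(E)$ and all $\alpha$. In particular,
\begin{equation}\label{eq:eval}
 C(p,E,\xi)^p\le\frac{\varphi'(\xi)}{2k_p},\qquad \xi\in\R.
\end{equation}
For $p>2$, equality holds in \eqref{eq:eval} if and only if $E^\#/E$ is a Blaschke product of degree one whose zero has real part $\xi$.
\item[(b)] Let $1<p\le2$. Then $k_pS_p(\alpha)\ge\norm{f/E}_p^p$ for all $f\in\cH^p(E)$ and all non-exceptional $\alpha$. The constant $k_p$ is best possible.
\item[(c)] Let $0<p<2$. Then $\sup_{E,\xi}C(p,E,\xi)^p/\varphi'(\xi)=\infty$.
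\end{enumerate}
\end{theorem}

The measures $\sum_{t\in Z_\alpha}m_t\delta_t$ are, up to normalization, the Clark measures of $E^\#/E$. Inequalities for Clark measures as in (a) and (b) go back to Aleksandrov \cite{Ale}. What is new here is the sharp constant.

\subsection*{Notation}

We write $\Theta=E^\#/E$, so that $\Theta=e^{i\varphi}$ on $\R$, and $F=f/E$. Zeros are counted with multiplicity. The function
\[
 M_\alpha=\frac{A_\alpha}{B_\alpha}=i\,\frac{1+e^{-2i\alpha}\Theta}{1-e^{-2i\alpha}\Theta}
\]
maps $\C_+$ to itself and equals $\cot(\alpha-\varphi/2)$ on $\R$. Its Herglotz representation is therefore
\begin{equation}\label{eq:herglotz}
 M_\alpha(z)=c_\alpha z+d_\alpha+\sum_{t\in Z_\alpha}m_t\Big(\frac1{t-z}-\frac t{1+t^2}\Big),\qquad \sum_{t\in Z_\alpha}\frac{m_t}{1+t^2}<\infty,
\end{equation}
with $c_\alpha\ge0$ and $d_\alpha\in\R$. It is standard that $c_\alpha>0$ exactly when $\alpha$ is exceptional \cite{dB}.

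For $1<p<\infty$ the map $f\mapsto F$ identifies $\cH^p(E)$ with the model space $K^p_\Theta=H^p\cap\Theta\overline{H^p}$. If $P_+$ is the Riesz projection, then $P_\Theta g=P_+g-\Theta P_+(\overline\Theta g)$ is a bounded projection of $L^p(\R)$ onto $K_\Theta^p$.

\section{Proof of Theorem \ref{thm:pointwise}}

The first step is a version of \cite[Lemma 1]{Ber}. Fix $L>\norm F_\infty$ and put $\vartheta=e^{-2i\alpha}\Theta$ and $G=e^{-i\alpha}F/L$. Since $f$ is real, $G=\vartheta\overline G$ on $\R$. The bounded analytic function $\omega=(\vartheta-G)/(1-G)$ is thus unimodular on $\R$, so $|\omega|\le1$ in $\C_+$. Hence
\[
 \frac{LA_\alpha-f}{B_\alpha}=iL\,\frac{1+\vartheta-2G}{1-\vartheta}=iL\,\frac{1+\omega}{1-\omega}
\]
has nonnegative imaginary part in $\C_+$, and it has a Herglotz representation with masses on $Z_\alpha$. Subtracting $(L-r(\xi))M_\alpha$, we find that $H=(r(\xi)A_\alpha-f)/B_\alpha$ has an absolutely convergent expansion
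\[
 H(z)=cz+d+\sum_{t\in Z_\alpha}w_t\Big(\frac1{t-z}-\frac t{1+t^2}\Big),\qquad w_t=m_t\Big(r(\xi)-\frac{f(t)}{A_\alpha(t)}\Big),
\]
with $c,d$ real. Here $w_t\ge0$ by hypothesis, and $w_\xi=0$.

We have $c=\lim_{y\to\infty}H(iy)/(iy)$ and
\[
 H=r(\xi)M_\alpha-e^{-i\alpha}F\,(M_\alpha+i)=M_\alpha\,\big(r(\xi)-f/A_\alpha\big).
\]
If $c_\alpha=0$, the first expression gives $c=0$. If $c_\alpha>0$, the second shows that $(f/A_\alpha)(iy)\to r(\xi)-c/c_\alpha$, so $c\ge0$ by hypothesis. In this case $|A_\alpha(iy)/E(iy)|\to1$, so the hypothesis at infinity is automatic when $r(\xi)=\norm F_\infty$.

On $\R$ we have $A_\alpha=|E|\cos\theta$ and $B_\alpha=-|E|\sin\theta$. Thus $r=r(\xi)\cos\theta+H\sin\theta$ and $H(\xi)=m_\xi r'(\xi)$. Moreover,
\[
 H(x)-H(\xi)=(x-\xi)\Big(c+\sum_{t\in Z_\alpha\setminus\{\xi\}}\frac{w_t}{(t-x)(t-\xi)}\Big).
\]
When $|\theta(x)|<\pi$, every denominator is positive and $(x-\xi)\sin\theta(x)\ge0$. The theorem follows. \qed

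\section{Proof of Theorems \ref{thm:Lp} and \ref{thm:rep}}

We prove an explicit form of \eqref{eq:rep} for polynomials and then pass to the limit.

\subsection{Polynomials}

The following lemma is in the spirit of Boole's formula for the level sets of a sum of simple fractions. A holomorphic sum like the one in its proof, taken over eigenvalues, appears in \cite{DLV}.

\begin{lemma}\label{lem:boole}
Let $h(z)=h_0+\sum_{j=1}^n c_j/(t_j-z)$, where $h_0,c_j,t_j$ are real, the $t_j$ are distinct, and $\sum c_j>0$. For $b\in\R$ let $\nu(b)$ be the sum of the imaginary parts of the solutions of $h(z)=b$ in $\C_+$. Then
\[
 \int_\R\nu(b)\,db=\pi\sum_{c_j<0}|c_j|.
\]
\end{lemma}

\begin{proof}
We may assume that $h_0=0$ and that no $c_j$ vanishes. For $b\ne0$ the equation $h(z)=b$ has $n$ solutions, which depend continuously on $b$. None of them is real if $b\in\C_+$. By the residue theorem,
\[
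 T(b)=-\sum_{h(\zeta)=b,\ \im\zeta<0}\zeta
\]
is therefore holomorphic in $\C_+$. The identity $\im h(z)=\im z\sum c_j|t_j-z|^{-2}$ shows that $\im h(z)$ and $\im z$ have the same sign for large $|z|$. Hence $T$ is bounded.

For real $b_0\ne0$ the solutions of $h(z)=b_0$ are symmetric about $\R$, so $\im T(b)\to\nu(b_0)$ as $b\to b_0$. Thus $\im T$ is the Poisson integral of $\nu$, and by monotone convergence
\[
 y\im T(iy)=\frac1\pi\int_\R\frac{y^2\,\nu(b)}{b^2+y^2}\,db\longrightarrow\frac1\pi\int_\R\nu(b)\,db,\qquad y\to\infty.
\]
On the other hand, for large $y$ the solutions of $h(z)=iy$ are $t_j+ic_j/y+O(y^{-2})$, $1\le j\le n$. Hence the same limit equals $\sum_{c_j<0}|c_j|$.
\end{proof}

\begin{proposition}\label{prop:poly}
Let $E$ be a polynomial of degree $n$ and $f$ a real polynomial of degree at most $n-2$. For $w\in\C\setminus\{0\}$ let $N(w)$ be the sum of the imaginary parts of the zeros in $\C_+$ of $f-\frac12(wE+\bar wE^\#)$. If $p>1$ and $\deg B_\alpha=n$, then
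\begin{equation}\label{eq:N}
 S_p(\alpha)=\frac{p(p-1)}\pi\int_\C\big|\re(we^{-i\alpha})\big|^{p-2}N(w)\,dA(w),
\end{equation}
where $dA$ is area measure.
\end{proposition}

\begin{proof}
The function $N$ is nonnegative, and it is continuous off the line on which $wE+\bar wE^\#$ has degree less than $n$. Write $w=e^{i\alpha}(a+ib)$. Then $\frac12(wE+\bar wE^\#)=aA_\alpha-bB_\alpha$, so the non-real zeros in question are the non-real solutions of
\[
 h_a(z):=\frac{aA_\alpha(z)-f(z)}{B_\alpha(z)}=b.
\]
For $t\in Z_\alpha$ put $\epsilon_t=f(t)/A_\alpha(t)$, so that $|\epsilon_t|=|F(t)|$. Partial fractions give
\[
 \frac{f(z)}{B_\alpha(z)}=\sum_{t\in Z_\alpha}\frac{m_t\epsilon_t}{t-z},\qquad
 h_a(z)=h_a(\infty)+\sum_{t\in Z_\alpha}\frac{m_t(a-\epsilon_t)}{t-z}.
\]
Since $f/B_\alpha=O(z^{-2})$, we have $\sum m_t\epsilon_t=0$. Thus $\sum m_t(a-\epsilon_t)$ has the sign of $a$. Applying Lemma \ref{lem:boole} to $h_a$ if $a>0$, and to $-h_a$ if $a<0$, we get
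\[
 \frac1\pi\int_\R N\big(e^{i\alpha}(a+ib)\big)\,db=
 \begin{cases}\sum_t m_t\max(\epsilon_t-a,0),&a>0,\\ \sum_t m_t\max(a-\epsilon_t,0),&a<0.\end{cases}
\]
Multiply by $p(p-1)|a|^{p-2}$ and integrate in $a$. The right-hand side becomes $\sum m_t|\epsilon_t|^p$.
\end{proof}

The point of \eqref{eq:N} is that $N$ does not depend on $\alpha$. If $f$ has complex coefficients, we apply it to the real polynomials $f_\gamma=\frac12(e^{i\gamma}f+e^{-i\gamma}f^\#)$ and integrate over $0\le\gamma\le\pi$. Since $\int_0^\pi|f_\gamma|^pd\gamma=k_{p+2}|f|^p$ on $\R$, formula \eqref{eq:N} holds for $f$ with another nonnegative function $N$.

Let $\mu$ be the image of $\pi^{-1}p(p-1)|w|^{p-2}N\,dA$ under $w\mapsto\arg w \bmod\pi$. Then \eqref{eq:rep} holds for all but one $\alpha$ modulo $\pi$. Integrating it in $\alpha$ shows that $\mu$ has mass $\norm F_p^p/k_p$.

\subsection{Passing to the Limit}

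\begin{proof}[Proof of Theorem \ref{thm:rep}]
By Carath\'eodory's theorem \cite[Chapter I]{Gar}, there are finite Blaschke products $\Theta_n$ that converge to $\Theta$ pointwise in $\C_+$. They converge weakly in $L^2(dx/(1+x^2))$, and hence in norm, since all the functions are unimodular. Passing to a subsequence, we may assume that $\Theta_n\to\Theta$ almost everywhere on $\R$. Then
\[
 \norm{F-P_{\Theta_n}F}_p=\norm{P_+(\overline{\Theta_n}F)}_p\to\norm{P_+(\overline\Theta F)}_p=0.
\]
Write $\Theta_n=Q_n^\#/Q_n$, where $Q_n$ is a polynomial with zeros in the lower half-plane. Then $P_{\Theta_n}F=f_n/Q_n$ for a polynomial $f_n$ with $\deg f_n<\deg Q_n$. Put $E_n=(1-iz/n)Q_n$. Now $\deg f_n\le\deg E_n-2$, while still $f_n/E_n\to F$ in $L^p$ and $E_n^\#/E_n\to\Theta$ almost everywhere.

Let $\mu_n$ be the measure constructed above for $f_n$ and $E_n$. The masses tend to $\norm F_p^p/k_p$, so a subsequence converges weakly to a positive measure $\mu$ of that mass. For a continuous function $\chi$ on the unit circle, the identity
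\begin{equation}\label{eq:weak}
 \int_\R\chi(\Theta)\,|F|^p\,dx=\int\!\!\int_0^\pi\chi(e^{2i\alpha})\,|\cos(\alpha-\beta)|^{p-2}\,d\alpha\,d\mu(\beta)
\end{equation}
holds for the approximants. It survives in the limit, because the inner integral is continuous in $\beta$. The left-hand side equals $\int_0^\pi\chi(e^{2i\alpha})S_p(\alpha)\,d\alpha$, so \eqref{eq:rep} holds almost everywhere.

Now let $p\ge2$, so that the right-hand side of \eqref{eq:rep} is continuous. If $\psi$ is continuous with compact support, then $\alpha\mapsto\sum_{t\in Z_\alpha}\psi(t)$ is continuous. Thus $S_p$ is an increasing limit of continuous functions, and so it is lower semicontinuous. It follows that $S_p$ is everywhere at most the right-hand side of \eqref{eq:rep}. In particular,
\begin{equation}\label{eq:sampling}
 S_p(\alpha)\le\norm F_p^p/k_p\qquad\text{for all }\alpha\in\R,\ p\ge2.
\end{equation}

It remains to show that $S_p$ is continuous when $p>2$. Suppose first that $F$ also lies in $K^2_\Theta$ and tends to $0$ at $\pm\infty$. By \eqref{eq:sampling} with exponent $2$,
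\[
 \sum_{t\in Z_\alpha,\ |t|>R}m_t|F(t)|^p\le\pi^{-1}\norm F_2^2\,\sup_{|x|>R}|F(x)|^{p-2}.
\]
This tends to $0$ as $R\to\infty$, uniformly in $\alpha$, so $S_p$ is continuous. For general $F$, the functions $P_\Theta(F\mathbf 1_{[-n,n]})$ are of this special kind and converge to $F$ in $L^p$. By Minkowski's inequality and \eqref{eq:sampling}, the corresponding functions $S_p^{1/p}$ converge uniformly to $S_p(f;\cdot)^{1/p}$.
\end{proof}

\subsection{Convexity}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
We may assume $\cos\theta\neq0$. By Theorem \ref{thm:rep},
\[
 S_p(\alpha+\theta)=|\cos\theta|^{p-2}g(\tan\theta),\qquad g(s)=\int|\cos(\beta-\alpha)+s\sin(\beta-\alpha)|^{p-2}d\mu(\beta).
\]
For $p\ge3$ the function $g$ is convex, which gives the first inequality. If $\alpha$ is a local maximum of $S_p$, then $g(s)\le g(0)(1+s^2)^{(p-2)/2}$ for small $s$. A convex function with this property has derivative $0$ at the origin. Hence $g\ge g(0)$, which is the second inequality.

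For $E(z)=1-iz$ and $f=1$ we have $\varphi(x)=2\arctan x$ and $S_p(\theta)=|\cos\theta|^{p-2}$, so the exponent is optimal. Finally, take $E(z)=e^{-iz}$, $f(z)=(\sin z)/z$ and $p>2$. Then $S_p\le S_2=1=S_p(0)$, and as $\theta\to0$,
\[
 S_p(\theta)=\sum_{n\in\mathbb Z}\frac{|\sin\theta|^p}{|\theta+\pi n|^p}=1-\frac p6\theta^2+o(\theta^2),\qquad |\cos\theta|^{p-2}=1-\frac{p-2}2\theta^2+o(\theta^2).
\]
If $p<3$, then $p/6>(p-2)/2$, and both inequalities fail at $\alpha=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:embedding}}

Let $p\ge2$. Keeping only the term $t=\xi$ in \eqref{eq:sampling} gives \eqref{eq:eval}, and hence $\Lambda_p\le\pi/k_p$. For $E(z)=1-iz$ and $f=1$ we have $\norm{\varphi'}_\infty=2$, $\norm F_\infty=1$ and $\norm F_p^p=k_p$. This proves \eqref{eq:Lambda}.

In the rest of this section $0<p<2$. The quotient defining $\Lambda_p$ is invariant under real translations and dilations of $E$. We may therefore prescribe $\norm{\varphi'}_\infty$ and evaluate at the origin.

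\subsection{Bounds in the Whole Range}

From $\Lambda_2=1$ and $\norm F_2^2\le\norm F_\infty^{2-p}\norm F_p^p$ we get $\Lambda_p\le1$. For the other upper bound in (a), Dyakonov's theorem lets us assume that $|F(0)|=\norm F_\infty=1$. Put $v=-\log|F|\ge0$ on $\R$. The function $W=ff^\#/(EE^\#)$ equals $|F|^2$ on $\R$, so $W(z)=1+O(z^2)$ near $0$. Since $\Theta W=ff^\#/E^2\in H^\infty$, the Poisson inequality gives
\[
 \frac2\pi\int_\R\frac{v(x)}{x^2+y^2}\,dx\le-\frac{\log|\Theta(iy)W(iy)|}y=\varphi'(0)+O(y),\qquad y\to0^+.
\]
Hence $\int v(x)x^{-2}dx\le\pi\varphi'(0)/2$.

For $s\ge0$, the quantity $e^{-s}+\lambda s$ is at least $1$ if $\lambda\ge1$, and at least $\lambda(1-\log\lambda)$ if $0<\lambda<1$. Take $s=pv(x)$ and $\lambda=a^2/x^2$ with $a>0$, and integrate:
\[
 \norm F_p^p+\frac{\pi pa^2\varphi'(0)}2\ge2a+2a\int_1^\infty\frac{1+2\log x}{x^2}\,dx=8a.
\]
The choice $a=8/(\pi p\varphi'(0))$ gives $\norm F_p^p\ge32/(\pi p\varphi'(0))$. Thus $\Lambda_p\le\pi^2p/16$.

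For the lower bound take $E(z)=(1-iz)^n$ and $f=1$, with $n$ chosen so that $q=np\in[2,4]$. Then $\norm{\varphi'}_\infty=2n$ and $\norm F_p^p=k_q$, so $\Lambda_p\ge\pi p/(qk_q)$. It suffices to show that
\[
 \frac{k_q}\pi-\frac2q=\int_0^1s^{q/2-1}\Big(\frac1{\pi\sqrt{s(1-s)}}-1\Big)ds\le0.
\]
The bracket is orthogonal to affine functions and has signs $+,-,+$. Subtract from the concave function $s^{q/2-1}$ its affine interpolant at the two sign changes. The integral is unchanged and the integrand becomes nonpositive. This proves (a).

\subsection{Comparison with the Paley--Wiener Space}

We use the standard atomization of a Riesz measure, as in \cite{OS}. Let $\norm{\varphi'}_\infty=2\pi$ and $0<\varepsilon<1$. Constants $C_\varepsilon$ depend only on $\varepsilon$. For $z=x+iy$ put
\[
 V(z)=\pi(1+\varepsilon)|y|-\log\big|E(x+i|y|)\big|.
\]
This function is continuous, and harmonic off $\R$. By the Cauchy--Riemann equations, $\Delta V$ is the measure $2\pi\rho\,dx$ on $\R$, where $\rho=1+\varepsilon-\varphi'/(2\pi)\in[\varepsilon,2]$.

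Divide $\R$ into intervals $I_j$ with $\int_{I_j}\rho=1$, so that $0$ is an endpoint. Let $s_j=\int_{I_j}t\rho(t)\,dt$. Then $1/2\le|I_j|\le1/\varepsilon$ and $|s_j|\ge1/4$. Define
\[
 D_j(z)=\log|z-s_j|-\int_{I_j}\log|z-t|\,\rho(t)\,dt.
\]
Taylor's formula about $t=s_j$ gives $|D_j(z)|\le|I_j|^2/\operatorname{dist}(z,I_j)^2$. At most six intervals lie within distance $1$ of $z$. For these, the integral in $D_j(z)$ is at most $C_\varepsilon$ in modulus and $|z-s_j|\le1+1/\varepsilon$. It follows that $D=\sum D_j$ satisfies $D\le C_\varepsilon$ in $\C$ and $D(0)\ge-C_\varepsilon$.

Since $\Delta(V+D)=2\pi\sum\delta_{s_j}$, there is an entire $G$ with $\log|G|=V+D$. If $f\in\cH^p(E)\subset\cH^\infty(E)$, then $fG$ has exponential type at most $\pi(1+\varepsilon)$, and $|fG|=e^D|F|$ on $\R$. Hence
\[
 e^{-pC_\varepsilon}|F(0)|^p\le|(fG)(0)|^p\le(1+\varepsilon)\,\mathscr C_p\,e^{pC_\varepsilon}\norm F_p^p.
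\]
Thus $1\le\Lambda_p/\mathscr C_p\le(1+\varepsilon)e^{2pC_\varepsilon}$. Letting $p\to0$ and then $\varepsilon\to0$ proves the first part of (b).

For the second part let $c,s>0$ with $c^2+s^2=1$, and take $f=1$ and $E(z)=1-2isz-z^2$, whose zeros are $\pm c-is$. With $X=1+x^2$ we have
\[
 \varphi'=\frac{4sX}{|E|^2},\qquad\frac{|E|^2}X=X+\frac{4c^2}X-4c^2\ge4c(1-c).
\]
Hence $\norm{\varphi'}_\infty\le s/(c(1-c))$. Since $\int\varphi'=4\pi$, the Cauchy--Schwarz inequality gives
\[
 \norm{1/E}_1^2\le\int_\R\frac X{|E|^2}\,dx\int_\R\frac{dx}X=\frac{\pi^2}s.
\]
Therefore $\Lambda_1\ge2c(1-c)/\sqrt s$. For $c=0.55$ we have $s^2=0.6975<0.914^4$, so $\Lambda_1>0.495/0.914>0.5415$.

\subsection{The Slope at $p=2$}

Let $\mathcal P$ be the set of continuous $\varphi$ with $\varphi(0)=0$, Lipschitz constant at most $2$, and $e^{i\varphi}\in H^\infty$. It is compact under locally uniform convergence. By Schwarz reflection each such $e^{i\varphi}$ is a meromorphic inner function, so the nonzero elements of $\mathcal P$ are phase functions \cite{dB}. For $\varphi\in\mathcal P$ put
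\[
 u(x)=\left|\frac{\sin(\varphi(x)/2)}x\right|,\qquad I_q(\varphi)=\frac1\pi\int_\R u^q\,dx,\qquad J(\varphi)=-\frac1\pi\int_\R u^2\log u\,dx.
\]
The reproducing kernel of $K_\Theta^2$ at $0$ has modulus $u/\pi$. Thus $I_2(\varphi)=\varphi'(0)/2\le1$, and H\"older's inequality gives
\[
 \Lambda_p\le\sup_{\mathcal P}I_q^{\,p-1},\qquad q=\frac p{p-1}.
\]
Since $u\le\min(1,1/|x|)$, the functionals $I_2$ and $J$ are continuous on $\mathcal P$, and
\begin{equation}\label{eq:taylor}
 I_q=I_2-(q-2)J+O\big((q-2)^2\big)
\end{equation}
uniformly on $\mathcal P$ as $q\to2$. By compactness, the upper bound in (c) follows once we show that $J(\varphi)\ge\kappa$ whenever $\varphi'(0)=2$.

Let $\varphi'(0)=2$. By Theorem \ref{thm:rep} with $p=2$, the variable $\varphi/2$ is uniformly distributed modulo $\pi$ under the probability measure $\pi^{-1}u^2dx$. So $-\log|\sin(\varphi/2)|$ has mean $\log2$. To find the mean of $\log|x|$ we use
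\[
 \log|x|=\int_0^\infty\Big(\frac{x^2}{x^2+y^2}-\frac1{1+y}\Big)\frac{dy}y,
\]
where the absolute integral is $O(1+|\log|x||)$. Fubini's theorem and the Poisson formula for $\sin^2(\varphi/2)=\re(1-\Theta)/2$ give
\[
 J(\varphi)=\log2+\int_0^\infty\Big(\frac{\re(1-\Theta(iy))}{2y}-\frac1{1+y}\Big)\frac{dy}y .
\]
By \eqref{eq:herglotz}, there are $c\ge0$ and $d\in\R$ with
\[
 M_0(z)=-\frac1z+d+z\,\eta(z),\qquad\eta(z)=c+\sum_{t\in Z_0\setminus\{0\}}\frac{m_t}{t^2}\cdot\frac t{t-z}.
\]
The function $\varphi'/2=M_0'/(1+M_0^2)=1+2dx+O(x^2)$ has a maximum at $0$, so $d=0$. Its expansion is then $1+(3\eta(0)-1)x^2+O(x^3)$, so $\eta(0)\le1/3$.

Each $t/(t-iy)$ lies on the circle with diameter $[0,1]$, and hence $\eta(iy)$ lies in the closed disc with diameter $[0,1/3]$. Consequently
\[
 \re\frac{1-\Theta(iy)}{2y}=\re\frac1{y(1-iM_0(iy))}=\re\frac1{1+y+y^2\eta(iy)}\ge\frac1{1+y+y^2/3},
\]
and
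\[
 J(\varphi)\ge\log2+\int_0^\infty\Big(\frac1{1+y}-\frac{y+3}{y^2+3y+3}\Big)dy=\kappa.
\]

Equality holds for $E(z)=1-iz-z^2/3$, where $\eta=1/3$. For this $E$ we have $u=1/|E|$ and $\varphi'/2=(1+x^2/3)/(1+x^2/3+x^4/9)\le1$. Testing with $f=1$ and using \eqref{eq:taylor} gives $\Lambda_p\ge1/I_p=1-\kappa(2-p)+O((2-p)^2)$. This proves (c). \qed

\section{The Extremal Functions and the Reverse Inequality}

This section completes the proof of Theorem \ref{thm:eval}.

\begin{lemma}\label{lem:division}
Let $1<p<\infty$. If $f\in\cH^p(E)$ vanishes on $Z_\alpha$, then $f/B_\alpha$ is a polynomial.
\end{lemma}

\begin{proof}
The function $Q=f/B_\alpha=e^{-i\alpha}F\,(M_\alpha+i)$ is entire. For $z=x+iy\in\C_+$ we have $|F(z)|\le Cy^{-1/p}$ and $|M_\alpha(z)+i|\le C(1+|z|^2)/y$. The same bounds apply to $f^\#$. So the mean of $\log^+|Q|$ over $|z|=R$ is $O(\log R)$, and $Q$ is a polynomial.
\end{proof}

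\begin{proof}[Proof of Theorem \ref{thm:eval}]
(a) The inequalities were proved in \eqref{eq:sampling}. Suppose that $p>2$ and that equality holds in \eqref{eq:eval}. By reflexivity there is an extremal $f\ne0$. With $\alpha=\varphi(\xi)/2$, both inequalities in
\[
 m_\xi|F(\xi)|^p\le S_p(\alpha)=\int|\cos(\alpha-\beta)|^{p-2}d\mu(\beta)\le\norm F_p^p/k_p
\]
are then equalities. So $f$ vanishes on $Z_\alpha\setminus\{\xi\}$, and $\mu$ is a point mass at $\alpha$. By \eqref{eq:rep}, $f$ also vanishes on $Z_{\alpha+\pi/2}$.

By Lemma \ref{lem:division}, $f/B_{\alpha+\pi/2}$ is a nonzero polynomial. It vanishes on $Z_\alpha\setminus\{\xi\}$, so $Z_\alpha$ is finite. By \eqref{eq:herglotz}, $\Theta$ is a Blaschke product of some finite degree $n$. Then $F$ has at most $n-1$ zeros, whereas $Z_\alpha\cup Z_{\alpha+\pi/2}$ has at least $2n-1$ points. Hence $2n-2\le n-1$, that is, $n=1$.

If $n=1$, we may translate and dilate so that the zero of $\Theta$ is $i$. Then $K_\Theta^p$ is spanned by $1/(1-iz)$, and $2k_pC(p,E,\xi)^p/\varphi'(\xi)=(1+\xi^2)^{1-p/2}$. This equals $1$ exactly when $\xi=0$.

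(b) Since $|\cos|^{p-2}\ge1$, Theorem \ref{thm:rep} gives the inequality for almost every $\alpha$. If $E$ is a polynomial and $\deg B_\alpha=\deg E$, then $S_p$ is continuous at $\alpha$, so the inequality holds at $\alpha$ itself.

In general we may assume that $S_p(\alpha)<\infty$. Put $\epsilon_t=f(t)/A_\alpha(t)$ and
\[
 g(z)=\sum_{t\in Z_\alpha}\frac{m_t\epsilon_t}{t-z}.
\]
The series converges by H\"older's inequality and \eqref{eq:herglotz}. Let $g_n$ and $M^{(n)}$ be obtained from $g$ and from \eqref{eq:herglotz}, in which $c_\alpha=0$, by keeping only the terms with $|t|\le n$. Let $\Pi_n=\prod(t-z)$ over these $t$.

The polynomial $(M^{(n)}+i)\Pi_n$ is an admissible $E$, of the same degree as $\Pi_n$. Its set $Z_0$ consists of the retained points, with the same weights $m_t$, and $g_n/(M^{(n)}+i)$ takes the values $\epsilon_t$ there. By the polynomial case,
\[
 \norm{g_n/(M^{(n)}+i)}_p^p\le k_pS_p(f;\alpha).
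\]
By Fatou's lemma on horizontal lines, the limit $g/(M_\alpha+i)=e^{-i\alpha}gB_\alpha/E$ lies in $H^p$ and obeys the same bound. The same holds for $g^\#$, so $gB_\alpha\in\cH^p(E)$.

The difference $f-gB_\alpha$ vanishes on $Z_\alpha$, so by Lemma \ref{lem:division} it is a polynomial multiple of $B_\alpha$. If it were nonzero, the bounded function $B_\alpha/E$ would lie in $L^p$, hence in $L^2$, and $\alpha$ would be exceptional. Thus $f=gB_\alpha$ and the inequality follows. Equality holds for $E(z)=1-iz$, $f=1$ and $\alpha=0$.

(c) Fix an integer $n>1/p$ and a number $s$ with $\max(0,1-p)<s<1-p/2$. For $0<\delta<1$ take $E(z)=(1-iz)(1-i\delta z)^n$, $f=1$ and $\xi=\delta^{-1/2}$. Then $\varphi'(\xi)\le2(n+1)\delta$ and $|F(\xi)|\ge c\,\delta^{1/2}$. Also $|F(x)|^p\le C\delta^{-s}(1+|x|)^{-p-s}$, so $\norm F_p^p\le C\delta^{-s}$. Hence $C(p,E,\xi)^p/\varphi'(\xi)\ge c\,\delta^{s+p/2-1}$, which tends to infinity as $\delta\to0$.
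\end{proof}

\section{Model Spaces}

Every nonconstant meromorphic inner function has the form $E^\#/E$, so all the results above can be read as statements about the corresponding spaces $K_\Theta^p$. The proof of \eqref{eq:weak} did not use that $\Theta$ is meromorphic. That identity therefore holds for every inner function $\Theta$ in $\C_+$ and every $F\in K_\Theta^p$ with $1<p<\infty$. In particular, if $Y$ is a Borel subset of the unit circle of normalized length $|Y|$, then
\[
 \int_{\{\Theta\in Y\}}|F|^p\,dx\le\frac\pi{k_p}\,|Y|\,\norm F_p^p,\qquad 2\le p<\infty,
\]
and the reverse inequality holds for $1<p\le2$. A single Blaschke factor and a short arc $Y$ show that the constant is best possible in both cases.

\begin{thebibliography}{99}

\bibitem{Ale} A. B. Aleksandrov, Inner functions and spaces of pseudocontinuable functions related to them, \emph{Zap. Nauchn. Sem. LOMI} 170 (1989), 7--33.

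\bibitem{BZ} A. Baranov and R. Zarouf, A model space approach to some classical inequalities for rational functions, arXiv:1310.1182.

\bibitem{Ber} A. Bergman, H\"ormander's inequality and point evaluations in de Branges space, arXiv:2411.02226.

\bibitem{BOS} A. Bondarenko, J. Ortega-Cerd\`a and K. Seip, The zeros of point evaluation extremals in Paley--Wiener spaces, arXiv:2610.19132.

\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{BCOS} O. F. Brevig, A. Chirre, J. Ortega-Cerd\`a and K. Seip, Point evaluation in Paley--Wiener spaces, \emph{J. Anal. Math.} 153 (2024), 595--670.

\bibitem{CD} P. Chunaev and V. Danchenko, Quadrature formulas with variable nodes and Jackson--Nikolskii inequalities for rational functions, arXiv:1611.03485.

\bibitem{Cla} D. N. Clark, One dimensional perturbations of restricted shifts, \emph{J. Analyse Math.} 25 (1972), 169--191.

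\bibitem{DLV} T. H. Dinh, C. T. Le and T. D. Vuong, Positive planar measures for spectral pinching and the corrected BMV conjecture, arXiv:2610.31851.

\bibitem{Dya} K. M. Dyakonov, Entire functions of exponential type and model subspaces in $H^p$, \emph{Zap. Nauchn. Sem. LOMI} 190 (1991), 81--100.

\bibitem{Gar} J. B. Garnett, \emph{Bounded Analytic Functions}, Springer, 2007.

\bibitem{Hei} O. Hein\"avaara, Tracial joint spectral measures, arXiv:2310.03227.

\bibitem{Hor} L. H\"ormander, Some inequalities for functions of exponential type, \emph{Math. Scand.} 3 (1955), 21--27.

\bibitem{HB} L. H\"ormander and B. Bernhardsson, An extension of Bohr's inequality, in \emph{Boundary Value Problems for Partial Differential Equations and Applications}, Masson, 1993, 179--194.

\bibitem{OS} J. Ortega-Cerd\`a and K. Seip, Multipliers for entire functions and an interpolation problem of Beurling, \emph{J. Funct. Anal.} 162 (1999), 400--415.

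\bibitem{Sta} H. R. Stahl, Proof of the BMV conjecture, \emph{Acta Math.} 211 (2013), 255--290.

\end{thebibliography}

\end{document}
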